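\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\title{Explicit and sharp bounds for subdigraphs of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon asked for the largest $d(s)$ such that minimum out-degree $s$ on $2n$ vertices forces an $n$-vertex subdigraph of minimum out-degree at least $d(s)$. Recent work shows that $\frac s2-d(s)=\Theta(\sqrt s)$, with the constant $2^{15}$ in the upper bound. We prove that $0.08\sqrt s<\frac s2-d(s)<1.66\sqrt s$ for all large $s$.

Our method is asymptotically optimal when a small proportion $\beta$ of the vertices is removed: the worst-case deficit is $(1+o(1))\sqrt{2\beta s\log(1/\beta)}$ as $\beta\to0$ with $\beta s/\log(1/\beta)\to\infty$. We also determine the order of the error term in a related question of Nash-Williams, for degree targets that may be exponentially far apart.
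\end{abstract}

\maketitle

\section{Introduction}
This note concerns the following problem from Alon's article~\cite{alon}.

\begin{problem}[cf.~\cite{alon}, Section 4]\label{prob}
Given a digraph on $N$ vertices with minimum out-degree at least $s$, how large a minimum out-degree can be guaranteed in a subdigraph on exactly $m$ vertices? In particular, what is the best guarantee $d(s)$ valid whenever $N=2m$?
\end{problem}

The guarantee never exceeds $ms/N$ (see~\cite[Corollary~3.1]{hlx}), and we call the difference the \emph{deficit}. Alon proved $\frac s2-d(s)=O(\sqrt{s\log s})$ and asked whether this deficit is bounded. Steiner~\cite{steiner} showed that it is not, using tournaments with deficit $(\frac12+o(1))\log_3s$. Chen and Wang~\cite{cw} raised this to $\Omega(\sqrt s)$, with an unspecified constant. Hao, Liu and Xu~\cite{hlx}, building on work of Matou\v{s}ek~\cite{mat}, then proved that the deficit is always at most $2^{15}\sqrt s$. These results determine its order of magnitude when the ratio $m/N$ is fixed.

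We improve the constants and treat ratios that vary with $s$. Our first result replaces $2^{15}$ by $1.66$.

\begin{theorem}\label{upper}
Let $D$ be an $N$-vertex digraph of minimum out-degree at least $s$, where $s>0$ is real. Let $1\le m\le N$ and $\mu:=ms/N$.
\begin{enumerate}[(a)]
\item There is a set of $m$ vertices in which every vertex of $D$ has more than $\mu-1.66\sqrt s$ out-neighbors.
\item There is an $m$-vertex subdigraph of minimum out-degree at least $\mu-7\sqrt\mu$.
\end{enumerate}
\end{theorem}

By (b), the answer to Problem~\ref{prob} is $(1-o(1))\mu$ whenever $\mu\to\infty$. In the opposite direction, we strengthen the tournament bounds of~\cite{steiner,cw} as follows.

\begin{theorem}\label{lower}
\leavevmode
\begin{enumerate}[(a)]
\item For all large $n$, some tournament on $2n$ vertices with minimum out-degree $s=n-1$ has no $n$-vertex subdigraph of minimum out-degree at least $\frac s2-0.08\sqrt s$.
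\item There is a constant $c\in(0,\frac18]$ with the following property. If $N=2s+1$ is large and $\log N\le n\le N/2$, then some regular tournament on $N$ vertices has no $(N-n)$-vertex subdigraph of minimum out-degree at least $s-\frac n2-c\sqrt{n\log(N/n)}$.
\end{enumerate}
\end{theorem}

Thus, for all large $s$,
$$0.08\sqrt s<\frac s2-d(s)<1.66\sqrt s.$$

When most of the vertices are kept, we can be much more precise. Let $d_\alpha(s)$ be the best guarantee in Problem~\ref{prob} valid whenever $m=\lceil\alpha N\rceil$, and let
$$K(\gamma,\alpha):=\gamma\log\frac\gamma\alpha+(1-\gamma)\log\frac{1-\gamma}{1-\alpha}.$$
The next theorem assumes no relation between the sizes of $s$ and $1-\alpha$.

\begin{theorem}\label{threshold}
There is an absolute constant $C$ for which the following holds. Let $\frac12\le\alpha<1$, $\beta:=1-\alpha$ and $L:=\log(1/\beta)$. Let $s,d$ be integers with $1\le d<\alpha s$, and put $E:=sK(d/s,\alpha)$.
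\begin{enumerate}[(a)]
\item If $E\ge L+3\log L+C$, then $d_\alpha(s)>d$. In fact, minimum out-degree greater than $d$ is guaranteed for every $m$ with $\alpha N\le m\le N$.
\item If $E\le L-\frac32\log L-C$, then $d_\alpha(s)\le d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{asymptotic}
With this notation, $\alpha s-d_\alpha(s)=\Theta(\sqrt{\beta sL})$ uniformly for $\frac12\le\alpha<1$, provided that $\beta s/L$ exceeds an absolute constant. If $\beta\to0$ and $\beta s/L\to\infty$, then
$$\alpha s-d_\alpha(s)=(1+o(1))\sqrt{2\beta sL}.$$
\end{corollary}

Problem~\ref{prob} goes back to a question of Nash-Williams~\cite{nw}. Let $f(q,r)$ be the least $s$ such that, for all $n,m\ge1$, every digraph on $n+m$ vertices of minimum out-degree at least $s$ has an $n$-vertex subdigraph of minimum out-degree at least $q$ or an $m$-vertex subdigraph of minimum out-degree at least $r$. Nash-Williams asked whether $f(q,r)\le q+r$, and Alon~\cite{alon84} gave counterexamples. By~\cite{hlx}, the error is $O(\sqrt{q+r})$, which is tight for a fixed ratio $r/q$. We show that the error is in fact governed by the smaller target.

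\begin{corollary}\label{nashwilliams}
For all large $q$, and uniformly for $q\le r\le e^q$,
$$f(q,r)=q+r+\Theta\left(\sqrt{q\log(2r/q)}\right).$$
\end{corollary}

We do not determine the optimal constant for $d(s)$, the order of the deficit as $m/N\to0$, or the order of $f(q,r)-q-r$ for $r>e^q$.

The bound in~\cite{hlx} comes from repeated partial coloring. We instead minimize a concave function under a single barrier constraint. This draws on the use of barriers and regularizers in discrepancy theory by Bansal, Laddha and Vempala~\cite{blv} and by Pesenti and Vladu~\cite{pv}. The concave function is suggested by Raghavan's pessimistic estimators~\cite{rag}. For Theorem~\ref{lower} we follow Chen and Wang~\cite{cw} in counting the out-degree vectors of a random regular tournament, and we add sharper estimates.

\medskip

\paragraph{\textbf{Terminology}}
Digraphs are finite and have neither loops nor parallel arcs, but opposite arcs are allowed. We write $N^+(v)$ for the out-neighborhood of $v$, $\delta^+(D)$ for the minimum out-degree, and $D[X]$ for the subdigraph induced by $X$. Logarithms are natural, and implicit constants are absolute.

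We use two facts about $K$. For $0<\gamma<\alpha<1$, the formula $K(\gamma,\alpha)=\int_\gamma^\alpha\frac{x-\gamma}{x(1-x)}\,dx$ gives
\begin{equation}\label{eq:K}
\frac{(\alpha-\gamma)^2}{2(1-\gamma)}\le K(\gamma,\alpha)\le\frac{(\alpha-\gamma)^2}{2\gamma(1-\alpha)}.
\end{equation}
For integers $s,d$ with $1\le d<\alpha s$ and $E=sK(d/s,\alpha)$, the inequality of Alfers and Dinges, in the form proved by Zubkov and Serov~\cite{zs}, gives
\begin{equation}\label{eq:tail}
\Pr(\mathrm{Bin}(s,\alpha)\le d)\ge\Phi(-\sqrt{2E})\ge\frac{c_0e^{-E}}{\sqrt{1+E}}.
\end{equation}
Here $\Phi$ is the standard normal distribution function and $c_0>0$ is an absolute constant.

\section{Proof of Theorems~\ref{upper} and~\ref{threshold}}
For $\Lambda>0$ and $0\le y\le1$ define
$$h_\Lambda(y):=\frac{1-e^{-\Lambda y}}{1-e^{-\Lambda}}.$$
This function is increasing and concave, fixes $0$ and $1$, and satisfies $h_\Lambda''=-\Lambda h_\Lambda'$. All our upper bounds on the deficit come from one statement.

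\begin{theorem}\label{main}
Let $D$ be an $N$-vertex digraph with $\delta^+(D)\ge s$. Let $d\ge0$ and $t,\lambda,\xi>0$ be real numbers with $d+t\le s$, and put $\omega:=\frac{3\lambda}{2(e^{\lambda t/2}-1)}$. Then there is a set $X$ of vertices such that $|N^+(v)\cap X|>d$ for every vertex $v$ of $D$, and
$$\frac{|X|}N\le h_{\lambda+\xi}\left(\frac{d+t}s\right)+\frac{\omega^2}{\xi\max\{8,\xi\}}.$$
\end{theorem}

We first record an estimate and deduce the two theorems.

\begin{lemma}\label{eighth}
We have $\frac{\partial}{\partial\Lambda}h_\Lambda(y)\le\frac18$ and $h_\Lambda(y)\le y+\frac\Lambda8$.
\end{lemma}

\begin{proof}
Put $G(y):=\frac{\partial}{\partial\Lambda}h_\Lambda(y)$. The function $h_\Lambda'$ is the probability density on $[0,1]$ proportional to $e^{-\Lambda y}$. Its mean $\nu$ is at most $\frac12$, and $G'(y)=(\nu-y)h'_\Lambda(y)$. Hence $G$ decreases on $[\frac12,1]$, and we may assume $0<y\le\frac12$. Logarithmic differentiation of
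$$\frac{h_\Lambda(y)}{1-h_\Lambda(y)}=e^{\Lambda/2}\frac{\sinh(\Lambda y/2)}{\sinh(\Lambda(1-y)/2)}$$
gives
$$G(y)=h_\Lambda(y)(1-h_\Lambda(y))\left(\frac12+\frac y2\coth\frac{\Lambda y}2-\frac{1-y}2\coth\frac{\Lambda(1-y)}2\right)\le\frac18,$$
because $x\coth x$ increases for $x>0$. The second claim follows since $h_\Lambda(y)\to y$ as $\Lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
(a) Put $t:=0.83\sqrt s$ and $d:=\mu-2t$. We may assume $d\ge0$. Apply Theorem~\ref{main} with $\lambda:=2/t$ and $\xi:=\omega=\frac3{(e-1)t}$. By Lemma~\ref{eighth} and $\frac{e+2}{e-1}<1.66^2$,
$$\frac{|X|}N\le\frac{d+t}s+\frac{\lambda+2\omega}8=\frac{d+t}s+\frac{e+2}{e-1}\cdot\frac1{4t}\le\frac{d+2t}s=\frac mN.$$
Any set of $m$ vertices containing $X$ is as required.

(b) We use downward induction on $m$, and may assume $\mu>49$. If $4m\ge N$, then $s\le4\mu$ and (a) suffices. Otherwise, induction gives a $4m$-vertex subdigraph of minimum out-degree at least $s':=4\mu-14\sqrt\mu>0$. By (a), it has an $m$-vertex subdigraph of minimum out-degree at least $s'/4-1.66\sqrt{s'}\ge\mu-6.82\sqrt\mu$.
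\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
(a) Taking $C$ large, we have $E\ge3$. Put
$$\gamma:=\frac ds,\qquad K:=K(\gamma,\alpha),\qquad\Lambda:=\log\frac{\alpha(1-\gamma)}{\beta\gamma}>0,\qquad\sigma:=\min\{1,\Lambda\}.$$
The function $g(u):=\alpha e^{-u}/(\beta+\alpha e^{-u})$ satisfies $g(0)=\alpha$ and $g(\Lambda)=\gamma$. With $W:=-g'=g(1-g)$ we have
$$\alpha-\gamma=\int_0^\Lambda W(u)\,du,\qquad K=\int_0^\Lambda uW(u)\,du.$$
Since $|W'|\le W$, the values of $W$ on $[0,\sigma]$ differ by a factor of at most $e$. Therefore
\begin{equation}\label{eq:mean}
\frac K{\alpha-\gamma}\ge\frac{\int_0^\sigma uW(u)\,du}{\int_0^\sigma W(u)\,du}\ge\frac\sigma{2e}.
\end{equation}
For $y_1:=\gamma+K/\Lambda$, direct substitution gives $e^{-\Lambda y_1}=\beta+\alpha e^{-\Lambda}$. It follows that $y_1<1$, $h_\Lambda(y_1)=\alpha$ and $h'_\Lambda(y_1)=\Lambda\alpha\beta/(\alpha-\gamma)$.

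Apply Theorem~\ref{main} with $t:=(E-1)/\Lambda$, $\xi:=\Lambda/E$ and $\lambda:=\Lambda-\xi$. Then $(d+t)/s=y_1-1/(s\Lambda)$, so concavity and~\eqref{eq:mean} yield
$$h_\Lambda\left(\frac{d+t}s\right)\le\alpha-\frac{\alpha\beta}{s(\alpha-\gamma)}\le\alpha-\frac{\beta\sigma}{4eE}.$$
Moreover $\lambda t\ge E-2$, so $\omega^2=O(\Lambda^2e^{-E})$ and
$$\frac{\omega^2}{\xi\max\{8,\xi\}}=O\left(e^{-E}\min\{\Lambda E,E^2\}\right)=O(\sigma E^2e^{-E}).$$
Thus $|X|\le\alpha N$ as soon as $E^3e^{-E}/\beta$ is below a suitable absolute constant. Since $x^3e^{-x}$ decreases for $x\ge3$ and $L>\frac12$, the hypothesis gives $E^3e^{-E}/\beta\le(4+2C)^3e^{-C}$, which is small enough for large $C$. Now extend $X$ to a set of size $m$.

(b) For large $C$ we have $1+E\le1+L\le3L$, and~\eqref{eq:tail} gives
$$\Pr(\mathrm{Bin}(s,\alpha)\le d)\ge c_0e^C\beta L/\sqrt3>8\beta L.$$
Let each of $N$ vertices independently choose a uniformly random set of $s$ other vertices as its out-neighborhood. For a fixed set $X$ of size $\lceil\alpha N\rceil$, the out-degrees inside $X$ are independent, and each converges in distribution to $\mathrm{Bin}(s,\alpha)$ as $N\to\infty$. For large $N$, they therefore all exceed $d$ with probability at most $e^{-8\beta L|X|}\le e^{-4\beta LN}$. There are at most $(e/\beta)^{\beta N}\le e^{3\beta LN}$ choices of $X$, so with positive probability this happens for none of them.
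\end{proof}

It remains to prove Theorem~\ref{main}. As $\Lambda$ grows, $\sum_jh_\Lambda(y_j)$ moves from the total weight of a vector $y$ to the size of its support. Only fractional coordinates contribute to the increase, and we show that a minimizer has few of them.

\begin{proof}[Proof of Theorem~\ref{main}]
For $z>0$ let $\varphi(z):=(e^{\lambda z/2}-1)^{-2}$. Then $\varphi'=-\lambda\varphi(1+\sqrt\varphi)$, and hence
\begin{equation}\label{eq:phi}
\varphi''=\lambda\left(1+\tfrac32\sqrt\varphi\right)|\varphi'|.
\end{equation}
Let $V$ be the vertex set. For $y\in[0,1]^V$ and $i\in V$ put $z_i:=\sum_{j\in N^+(i)}y_j-d$. Let $\mathcal P$ consist of those $y$ for which all $z_i$ are positive and
\begin{equation}\label{eq:barrier}
\sum_{i\in V}\varphi(z_i)\le N\varphi(t).
\end{equation}
The set $\mathcal P$ is compact, because $\varphi(z)\to\infty$ as $z\to0$. It contains the constant vector with entries $(d+t)/s$. The support of each $y\in\mathcal P$ contains more than $d$ out-neighbors of every vertex. Define
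$$M(\Lambda):=\min_{y\in\mathcal P}\sum_{j\in V}h_\Lambda(y_j).$$

\paragraph{\textbf{Step 1: Counting fractional coordinates.}}
Let $\Lambda>\lambda$, let $y$ attain $M(\Lambda)$, and put $J:=\{j:0<y_j<1\}$ and $k:=|J|$. We claim that
\begin{equation}\label{eq:frac}
k\le\kappa(\Lambda):=1+\frac{N\omega^2}{(\Lambda-\lambda)^2}.
\end{equation}
Assume $k\ge2$, and keep the coordinates outside $J$ fixed. Equality holds in~\eqref{eq:barrier} and every $j\in J$ has an in-neighbor, since otherwise some $y_j$ could be decreased. In particular, the constraint~\eqref{eq:barrier} has nonzero gradient in $\mathbb R^J$, so the first- and second-order Lagrange conditions apply.

Write $J_i:=N^+(i)\cap J$. The first-order condition provides a multiplier $\theta$ such that, with $\rho_i:=\theta|\varphi'(z_i)|$,
\begin{equation}\label{eq:first}
c_j:=h'_\Lambda(y_j)=\sum_{i:\,j\in J_i}\rho_i\qquad(j\in J).
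\end{equation}
As $c_j>0$, we have $\theta>0$. Put $\lambda_i:=\lambda(1+\frac32\sqrt{\varphi(z_i)})$. By~\eqref{eq:phi} and $h''_\Lambda=-\Lambda h'_\Lambda$, the second-order condition reads
\begin{equation}\label{eq:second}
\sum_{i\in V}\lambda_i\rho_i\Big(\sum_{j\in J_i}u_j\Big)^2\ge\Lambda\sum_{j\in J}c_ju_j^2\qquad\text{whenever }\sum_{j\in J}c_ju_j=0.
\end{equation}

Let $a_i\in\mathbb R^J$ have entries $\sqrt{\rho_i/c_j}$ for $j\in J_i$ and $0$ elsewhere. Let $b_i$ be its orthogonal projection onto the hyperplane $H$ perpendicular to $(\sqrt{c_j})_{j\in J}$. By~\eqref{eq:first},
$$\sum_i\|b_i\|^2=k-\frac{\sum_i\rho_i|J_i|^2}{\sum_i\rho_i|J_i|}\le k-1.$$
In the variables $\sqrt{c_j}\,u_j$, inequality~\eqref{eq:second} says that all eigenvalues of the operator $B:=\sum_i\lambda_ib_ib_i^{\mathsf T}$ on $H$ are at least $\Lambda$. Set $w_i:=\lambda_ib_i^{\mathsf T}B^{-1}b_i$. Since $B-\lambda_ib_ib_i^{\mathsf T}$ is positive semidefinite, $0\le w_i\le1$. Also,
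$$\sum_iw_i=\operatorname{tr}(B^{-1}B)=k-1,\qquad\sum_i\frac{w_i}{\lambda_i}\le\frac1\Lambda\sum_i\|b_i\|^2\le\frac{k-1}\Lambda.$$
Thus the harmonic mean of the $\lambda_i$ with weights $w_i$ is at least $\Lambda$, and so is their arithmetic mean with these weights. By Cauchy--Schwarz and~\eqref{eq:barrier},
$$(k-1)(\Lambda-\lambda)^2\le\sum_iw_i(\lambda_i-\lambda)^2\le\frac{9\lambda^2}4\sum_i\varphi(z_i)\le N\omega^2.$$
This proves~\eqref{eq:frac}.

\medskip

\paragraph{\textbf{Step 2: Increasing $\Lambda$.}}
Let $\tau(D)$ be the least size of a set containing more than $d$ out-neighbors of every vertex. The support of a minimizer shows that $\tau(D)\le M(\Lambda)+\kappa(\Lambda)$. Evaluating $h_{\Lambda'}$ at the same minimizer and using Lemma~\ref{eighth}, we get
$$M(\Lambda')\le M(\Lambda)+\tfrac18\kappa(\Lambda)(\Lambda'-\Lambda)\qquad(\Lambda'>\Lambda>\lambda).$$
Put $\Lambda_0:=\lambda+\xi$. Summing over finer and finer partitions gives $M(\Lambda)\le M(\Lambda_0)+\frac18\int_{\Lambda_0}^\Lambda\kappa(u)\,du$ for every $\Lambda\ge\Lambda_0$. Consequently,
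$$\frac{\tau(D)}N\le h_{\Lambda_0}\left(\frac{d+t}s\right)+\frac{\omega^2}8\left(\frac1\xi-\frac1{\Lambda-\lambda}\right)+\frac{\omega^2}{(\Lambda-\lambda)^2}+\frac{1+\Lambda/8}N.$$
Replacing $D$ by arbitrarily many disjoint copies of itself leaves $\tau(D)/N$ unchanged, so the last term can be omitted. Taking $\Lambda=\Lambda_0$ now gives the error term $\omega^2/\xi^2$, while $\Lambda\to\infty$ gives $\omega^2/(8\xi)$.
\end{proof}

\section{Proof of Theorem~\ref{lower}}
Write $p(k):=\sqrt{2/(\pi k)}$, and let $T$ be a uniformly random tournament on $N$ labelled vertices. McKay~\cite{mckay} proved that for odd $N\to\infty$, the probability that $T$ is regular is $(1+o(1))\sqrt{N/e}\,p(N)^{N-1}$. Hence, for large odd $N$,
\begin{equation}\label{eq:mckay}
\Pr(T\text{ is regular})\ge p(N)^N.
\end{equation}
We combine this with an upper bound of similar precision.

\begin{lemma}\label{fourier}
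Let $0\le a\le b$ with $b$ large. Consider the graph consisting of an independent set $A$ of size $a$, a clique $B$ of size $b$, and all edges between them. In a uniformly random orientation, every out-degree vector has probability at most $b^{O(1)}p(b)^ap(a+b)^b$.
\end{lemma}

\begin{proof}
Give each vertex $v$ an independent uniform angle $\theta_v$, and let $Q$ be the sum of $1-\cos(\theta_u-\theta_v)$ over all edges $uv$. By Fourier inversion and $|\cos(x/2)|\le e^{-(1-\cos x)/4}$, the probability in question is at most
$$\mathbb E\prod_{uv}\left|\cos\frac{\theta_u-\theta_v}2\right|\le\mathbb E\,e^{-Q/4}.$$
Write $\sum_{v\in B}e^{i\theta_v}=Re^{i\psi}$ with $R\ge0$, and put $S_U(\psi):=\sum_{v\in U}(1-\cos(\theta_v-\psi))$. Then $S_B(\psi)=b-R$. The clique contributes $(b^2-R^2)/2$ to $Q$, and the other edges contribute $a(b-R)+RS_A(\psi)$. Thus
$$Q=RS_A(\psi)+\left(a+\frac{b+R}2\right)S_B(\psi).$$
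Let $b':=b-16\log b$. If $R<b'$, then $e^{-Q/4}\le b^{-2b}\le p(b)^ap(a+b)^b$. Otherwise
$$Q\ge b'S_A(\psi)+(a+b')S_B(\psi),$$
and rounding $\psi$ to a nearest multiple of $2\pi/b^2$ changes the right-hand side by $O(1)$. We sum over these $b^2$ fixed angles. For each of them the expectation factorizes over the vertices, and Laplace's method gives $\mathbb E\,e^{-k(1-\cos\theta)/4}=(1+O(1/k))p(k)$. The case $R\ge b'$ therefore contributes at most
$$O(b^2)\,p(b')^ap(a+b')^b\le b^{O(1)}p(b)^ap(a+b)^b.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(a) Let $N=2n+1$ and $\Delta:=0.08\sqrt n$. Fix a set $X$ of size $n$ and an out-degree vector for $T[X]$. If $T$ is regular, this determines the out-degree vector of the remaining arcs as well. Apply Lemma~\ref{fourier} with $(a,b)=(0,n)$ and with $(a,b)=(n,n+1)$. By~\eqref{eq:mckay}, conditional on regularity, $T[X]$ has the given vector with probability at most
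$$n^{O(1)}\frac{p(n)^n\,p(n+1)^n\,p(N)^{n+1}}{p(N)^N}\le n^{O(1)}\left(\frac2{\sqrt{\pi n}}\right)^n.$$
The out-degrees in $T[X]$ have average $\frac{n-1}2$. Hence at most $\binom{\lfloor n\Delta\rfloor+n}n\le(e(\Delta+1))^n$ possible vectors have all entries at least $\frac{n-1}2-\Delta$. There are at most $4^n$ sets $X$, so the conditional probability that one of them has such a vector is at most
$$n^{O(1)}\left(\frac{8e(\Delta+1)}{\sqrt{\pi n}}\right)^n=o(1),$$
as $0.64e<\sqrt\pi$. Take a regular tournament with no such set and delete one vertex.

(b) Put $m:=N-n$, $\rho:=N/n\ge2$ and $\Delta:=c\sqrt{n\log\rho}$, where $c\le\frac18$ is chosen below. For large $N$ we have $1\le\Delta\le n/8$, since $n\ge\log N$. Fix a set $Y$ of size $n$, and split its complement $X$ into $X_1$ and $X_2$ with $|X_1|=z:=\lfloor m/2\rfloor\ge N/5$. For $v\in X$ let $x_v:=|N^+(v)\cap Y|$.

In a regular tournament, equally many arcs cross each cut in either direction, so the $x_v$ have average $n/2$. If in addition $\delta^+(T[X])\ge s-\frac n2-\Delta$, then the following event $\mathcal E$ occurs: the numbers $\frac n2+\Delta-x_v$ with $v\in X_1$ are nonnegative and sum to at most $m\Delta$.

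Expose first the arcs inside $Y$ and between $Y$ and $X_1$, which determine $\mathcal E$. Regularity then prescribes the number of out-neighbors in $X_2$ of each vertex of $Y$. These requirements are met independently, each with probability at most $|X_2|^{-1/2}\le2/\sqrt N$. After these arcs are exposed, the out-degree vector of $T[X]$ is prescribed too. By Lemma~\ref{fourier} and~\eqref{eq:mckay},
$$\Pr(\mathcal E\mid T\text{ is regular})\le\Pr(\mathcal E)\left(\frac2{\sqrt N}\right)^n\frac{N^{O(1)}p(m)^m}{p(N)^N}\le e^{O(n)}\Pr(\mathcal E),$$
where we used $(N/m)^m\le e^n$ and $N\le e^n$. There are at most $(e\rho)^n$ sets $Y$. It therefore suffices to show, for a certain absolute constant $C_1$ independent of $c$, that
\begin{equation}\label{eq:goal}
\Pr(\mathcal E)\le e^{-C_1n\log\rho}.
\end{equation}
We distinguish two cases, using a large absolute constant $\rho_0$.

\medskip

\paragraph{\textbf{Case 1.} $\rho\ge\rho_0$.}
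Let $d:=\lceil\frac n2-\Delta\rceil-1\ge\frac n2-2\Delta\ge\frac n4$. By~\eqref{eq:K}, we have $nK(d/n,\frac12)\le16\Delta^2/n\le\frac14\log\rho$. By symmetry and~\eqref{eq:tail}, each $x_v$ exceeds $\frac n2+\Delta$ with probability at least $c_0/\sqrt\rho$. The $x_v$ are independent, so $\Pr(\mathcal E)\le e^{-c_0n\sqrt\rho/5}$. This gives~\eqref{eq:goal} for a suitable $\rho_0$ that does not depend on $c$.

\medskip

\paragraph{\textbf{Case 2.} $\rho<\rho_0$.}
As $m\le3z$, the event $\mathcal E$ allows at most $\binom{\lfloor m\Delta\rfloor+z}z\le(4e\Delta)^z$ vectors $(x_v)_{v\in X_1}$. Each has probability at most $n^{-z/2}$, so $\Pr(\mathcal E)\le(4ec\sqrt{\log\rho_0})^z$. Since $n\log\rho\le N\le5z$, this gives~\eqref{eq:goal} when $c$ is small enough.
\end{proof}

\section{Proof of Corollaries~\ref{asymptotic} and~\ref{nashwilliams}}

\begin{proof}[Proof of Corollary~\ref{asymptotic}]
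Suppose first that $\beta\to0$ and $\beta s/L\to\infty$. Fix $a>0$ and let $d:=\lfloor\alpha s-a\sqrt{2\beta sL}\rfloor$. Then $\alpha s-d$ tends to infinity and is $o(\beta s)$, so~\eqref{eq:K} gives $E=(a^2+o(1))L$. By Theorem~\ref{threshold}, eventually $d_\alpha(s)>d$ if $a>1$, and $d_\alpha(s)\le d$ if $a<1$.

This proves the second assertion, and also the first one for $\beta$ below some absolute constant $\beta_0$. For $\beta_0\le\beta\le\frac12$ we have $\beta L=\Theta(1)$. In this range, apply Theorem~\ref{upper}(a), and Theorem~\ref{lower}(b) with $n=\lfloor\beta(2s+1)\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nashwilliams}]
Put $\ell:=\log(2r/q)$, so that $\ell\le q$.

For the lower bound, let $s:=q+r+\lfloor c\sqrt{q\ell}\rfloor$, $N:=2s+1$ and $n:=2q$. Then $\log N\le n\le N/2$ and $n\log(N/n)\ge2q\log(1+r/q)\ge q\ell$. In the tournament from Theorem~\ref{lower}(b), every $(N-n)$-vertex subdigraph has minimum out-degree less than $r$. Every $n$-vertex subdigraph has average out-degree at most $q-\frac12$. Hence $f(q,r)>s$.

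For the upper bound, consider a digraph on $N=n+m$ vertices with minimum out-degree at least $s$. Theorem~\ref{upper}(a) gives subdigraphs on $n$ and on $m$ vertices whose minimum out-degrees sum to more than $s-4\sqrt s$. Thus $f(q,r)\le q+r+O(\sqrt r)$, and we may assume that $r/q$ exceeds a large absolute constant.

Take $s:=q+r+\lceil14\sqrt{q\ell}\rceil\le2r$ and $\mu:=q+8\sqrt q\le2q$. If $ns/N\ge\mu$, then Theorem~\ref{upper}(b) gives an $n$-vertex subdigraph of minimum out-degree at least $\mu-7\sqrt\mu\ge q$. Otherwise $m\ge\alpha N$ for $\alpha:=1-\mu/s\ge\frac12$. With $d:=r-1$ we have $\Delta:=\alpha s-d\ge6\sqrt{q\ell}$, so~\eqref{eq:K} yields
$$sK(d/s,\alpha)\ge\frac{\Delta^2}{2(\mu+\Delta)}\ge\frac{36q\ell}{2(2q+6q)}>2\ell.$$
Since $L=\log(s/\mu)\le\ell$ and $\ell$ is large, Theorem~\ref{threshold}(a) provides an $m$-vertex subdigraph of minimum out-degree at least $r$.
\end{proof}

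\end{document}
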